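\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Aa}{\textsl{\AA}}
\newcommand{\Arhus}{\AA rhus}
\newcommand{\LMO}{\mathrm{LMO}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\Zc}{\check Z}
\newcommand{\Gint}{\int^{FG}\!}
\newcommand{\Nint}{\int^{(m)}\!}
\newcommand{\st}[2]{{}^{#1}\!{\frown}^{#2}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The \Arhus{} integral and the LMO invariant]
{The \Arhus{} integral and the Le-Murakami-Ohtsuki invariant:
a proof by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bar-Natan, Garoufalidis, Rozansky and Thurston proved that the \Arhus{}
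integral of a rational homology 3-sphere is a rescaling of its
Le-Murakami-Ohtsuki invariant. We give a shorter proof. The relation
$P_{m+1}$ of Le, Murakami and Ohtsuki, read as it stands, says that the
integral of a divergence is zero. One integration by parts then gives
Wick's formula, and Wick's formula for a single strut gives the
determinant responsible for the rescaling. Every step, including
$P_{m+1}$ itself, is proved from the definitions of the two invariants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

There are two well known ways of turning the Kontsevich integral of a
surgery link into an invariant of a rational homology 3-sphere. The first
is the invariant $\LMO$ of Le, Murakami and Ohtsuki~\cite{LMO}, who call it
$\Omega$. The second is the \Arhus{} integral $\Aa$ of Bar-Natan,
Garoufalidis, Rozansky and Thurston~\cite{AI,AII}. Both lie in the completed
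algebra $\calA(\emptyset)$ of trivalent diagrams modulo $AS$ and $IHX$,
graded by half the number of vertices. Our purpose is to give a short proof
of the main theorem of~\cite{AIII}, which compares them.

\begin{theorem}\label{thm:main} (Proof in Section~\ref{sec:end})
For every rational homology 3-sphere $M$,
\[ \Aa(M)=|H_1(M;\mathbb Z)|^{-\deg}\,\LMO(M). \]
That is, for each $m$ the degree $m$ part of $\LMO(M)$ is
$|H_1(M;\mathbb Z)|^m$ times that of $\Aa(M)$.\footnote{In~\cite{AIII} this
number is written $|H^1(M)|$. There, as here, it is the absolute value of
the determinant of a linking matrix for $M$.}
\end{theorem}

We begin by recalling the two definitions, in all the detail that the proof
will use. Coefficients lie in a field of characteristic zero. A
\emph{diagram} is a uni-trivalent graph with a cyclic order at each
trivalent vertex, taken modulo $AS$ and $IHX$. Its univalent vertices are
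its \emph{legs}, and products of diagrams are disjoint unions. For a finite
set $X$, let $\calB(X)$ be the completed space of diagrams with legs colored
by $X$. The \emph{strut} $\st xy$ is a single edge with legs colored $x$ and
$y$. For a symmetric $X\times X$ matrix $\Lambda=(l_{xy})$ put
\[ Q_\Lambda=\frac12\sum_{x,y\in X}l_{xy}\,\st xy . \]
A \emph{pairing} $\pi$ of the legs of $D$ is a partition of them into pairs,
and $D_\pi$ is the result of gluing together the two legs in each pair.

Let $M$ be obtained by surgery on a framed link $L$ with set of components
$X$, presented as the closure of a pure tangle. Its linking matrix $\Lambda$
satisfies $|\det\Lambda|=|H_1(M;\mathbb Z)|\neq0$. Both constructions start
from the Kontsevich integral $\Zc(L)$, normalized as in~\cite{LMMO} and
regarded, as in~\cite{AI}, as an element of the space $\calA(\uparrow_X)$ of
diagrams on $X$-labeled strands.

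\begin{itemize}
\item \emph{The \Arhus{} side.} Let $\chi:\calB(X)\to\calA(\uparrow_X)$
average over all orders of attaching the $x$-colored legs to the strand $x$,
for each $x$. It is an isomorphism, with inverse $\sigma$, and
$\sigma\Zc(L)=Pe^{Q_\Lambda}$, where $P$ is strutless and has constant
term~$1$ \cite[Section~2.6]{AII}. Write $\Lambda^{-1}=(l^{xy})$, and for a
diagram $D$ whose leg $a$ has color $c(a)$ put
\begin{equation}\label{eq:W}
  W_\Lambda(D)=\sum_{\text{pairings }\pi}\
  \prod_{\{a,b\}\in\pi}\bigl(-l^{c(a)c(b)}\bigr)\,D_\pi .
\end{equation}
The \emph{formal Gaussian integral} is
$\Gint Pe^{Q_\Lambda}=W_\Lambda(P)$,\footnote{In~\cite[Section~2.2]{AII}
this is written as the sum of all gluings of $e^{-Q_{\Lambda^{-1}}}$ to $P$.
Each pairing of $2k$ legs occurs there $2^kk!$ times, which cancels the
factor $1/(2^kk!)$ in the exponential and leaves~\eqref{eq:W}.}
and $\Aa_0(L)=\Gint\sigma\Zc(L)$.

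\item \emph{The $\LMO$ side.} For $m\geq1$, let $\calA_{\leq m}(\emptyset)$
be the quotient of $\calA(\emptyset)$ by degrees above $m$. The map
$j_m:\calA(\uparrow_X)\to\calA_{\leq m}(\emptyset)$, also known as
$\iota_m$, deletes each strand and glues to the $k$ legs that were on it a
certain combination $T^m_k$ of diagrams with $k$ numbered legs. Every
vertexless circle that results is replaced by the factor $-2m$. The $T^m_k$
are constructed in~\cite[Section~2]{LMO} (see
also~\cite[Section~3.3]{Le1}), and we need only their shape:
\begin{equation}\label{eq:T}
  T^m_k=\begin{cases}
    0, & k<2m,\\
    \text{the sum of all ways of joining the legs by $m$ struts}, & k=2m,\\
    \text{a combination of forests with $k-2m$ trivalent vertices}, & k>2m.
  \end{cases}
\end{equation}
Put $\LMO_0^{(m)}(L)=j_m\Zc(L)$.
\end{itemize}

The last step is common to the two sides. Let $U_\pm$ be the unknot with
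framing $\pm1$, and let $\Lambda$ have $\sigma_+$ positive and $\sigma_-$
negative eigenvalues. Then
\begin{equation}\label{eq:norm}
  \Aa(M)=\frac{\Aa_0(L)}{\Aa_0(U_+)^{\sigma_+}\Aa_0(U_-)^{\sigma_-}},
  \qquad
  \LMO^{(m)}(M)=\frac{\LMO_0^{(m)}(L)}
  {\LMO_0^{(m)}(U_+)^{\sigma_+}\LMO_0^{(m)}(U_-)^{\sigma_-}},
\end{equation}
and $\LMO(M)$ is the series with constant term $1$ whose degree $m$ part is
that of $\LMO^{(m)}(M)$.

From now on $m\geq1$ is fixed, \emph{a vertexless circle always stands for
the factor $-2m$, and identities between legless diagrams are read in
$\calA_{\leq m}(\emptyset)$}. Gluing legs preserves the number of trivalent
vertices, so only diagrams with at most $2m$ of them matter, and all the
integrals below are finite sums.

\begin{definition}[\cite{AIII}]
The \emph{negative-dimensional integral} $\Nint D$ of an $X$-colored diagram
$D$ is zero unless $D$ has exactly $2m$ legs of each color. In that case it
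is $\sum_\pi D_\pi$, over the pairings $\pi$ in which the two legs of every
pair have the same color. We extend it linearly to $\calB(X)$.
\end{definition}

As in~\cite{AIII}, the theorem comes down to the following two statements.
The first is easy, and the second is the heart of the matter.

\begin{lemma}\label{lem:j} (Proof in Section~\ref{sec:trees})
For every $G\in\calB(X)$ we have $j_m\chi(G)=\Nint G$.
\end{lemma}

\begin{proposition}\label{prop:main} (Proof in Section~\ref{sec:parts})
If $\Lambda$ is symmetric and invertible and $P\in\calB(X)$ is strutless,
then
\[ \Nint Pe^{Q_\Lambda}=\det(-\Lambda)^m\Gint Pe^{Q_\Lambda}. \]
\end{proposition}

The only earlier proof of Proposition~\ref{prop:main} that I know of is the
one in~\cite{AIII}; see also the survey~\cite[Section~6]{EV}. It has four
steps. An induction converts the relation $P_{m+1}$ of~\cite{LMO} into a new
relation $C_{2m+1}$. From $C_{2m+1}$ it follows that $\Nint$ is invariant
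under translation by a second set of variables. The case $P=1$ is computed
separately, by passing to oriented struts with $m|X|$ colors, cancelling
terms in pairs and recognizing the expansion of a determinant. Finally, $P$
is traded for a source term and the square is completed.

None of these steps is needed. If one of the $2m+2$ legs in $P_{m+1}$ is
singled out, that relation says that a divergence integrates to zero. This
lets us remove the legs of $P$ two at a time, and the same formula,
applied to one strut, also settles the case $P=1$. We never introduce a new
relation or a new color.

This treatment of Proposition~\ref{prop:main} is what is new here.
Lemma~\ref{lem:j} is \cite[Lemma~1.1]{AIII} (compare~\cite[Lemma~6.3]{Le2}),
and its proof and the sign count in Section~\ref{sec:end}
follow~\cite{AIII}. The validity of $P_{m+1}$ in degrees up to $m$ is due to
Le, Murakami and Ohtsuki~\cite[Lemma~3.3]{LMO}. We prove all three again, so
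that nothing beyond the definitions above is assumed. For ordinary
integrals, obtaining Wick's formula by integration by parts is the classical
Schwinger-Dyson argument; see for instance~\cite[Section~1]{GJ}. An
integration by parts formula for the other integral, $\Gint$, appears
in~\cite[Section~2.5]{AII}.

\subsection{Plan of the paper}
Section~\ref{sec:pairings} proves Lemma~\ref{lem:j} and the relation
$P_{m+1}$. Section~\ref{sec:parts} proves Proposition~\ref{prop:main}, and
Section~\ref{sec:end} deduces Theorem~\ref{thm:main}. The comments in
Section~\ref{sec:philosophy} and the example in Appendix~\ref{sec:example}
are not part of the proof.

\section{The Le-Murakami-Ohtsuki map as a sum over pairings}
\label{sec:pairings}

Both proofs in this section use the same consequence of $AS$:
\begin{equation}\label{eq:fork}
  \parbox{5.2in}{\itshape If two legs of a diagram are adjacent to the same
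  trivalent vertex, then exchanging them negates the diagram, so its
  average over all permutations of the legs is zero.}
\end{equation}

\subsection{Getting rid of the trees}\label{sec:trees}

\begin{proof}[Proof of Lemma~\ref{lem:j}]
Let $G$ be a diagram with $k_x$ legs of color $x$. Then $j_m\chi(G)$ is
obtained by gluing to these legs, for each $x$, the average of $T^m_{k_x}$
over all permutations of its legs. By~\eqref{eq:T}, this average is zero if
$k_x<2m$, and is the sum over all pairings if $k_x=2m$. If $k_x>2m$, every
forest in $T^m_{k_x}$ contains a tree with a trivalent vertex. Such a tree
has two legs adjacent to one vertex, so the average is zero
by~\eqref{eq:fork}.
\end{proof}

\subsection{The relation $P_{m+1}$}
For a diagram $D$, let $\langle D\rangle=\sum_\pi D_\pi$ be the sum over all
pairings of its legs, regardless of color. If $D'$ has $2k$ legs and
$\frown$ is a strut, then
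\begin{equation}\label{eq:strut}
  \langle{\frown}\,D'\rangle=(2k-2m)\,\langle D'\rangle .
\end{equation}
Indeed, each pairing on the left arises exactly once from a pairing of $D'$,
either by inserting the strut into one of the $k$ pairs in one of two
directions, or by closing the strut into a circle.

\begin{lemma}[The relation $P_{m+1}$]\label{lem:P}
If $D$ has $2m+2$ legs, then $\langle D\rangle=0$ in
$\calA_{\leq m}(\emptyset)$.
\end{lemma}

\begin{proof}
If $D$ contains a strut, use~\eqref{eq:strut} with $k=m$. Otherwise each of
the $2m+2$ legs is adjacent to a trivalent vertex. We may assume that there
are at most $2m$ such vertices, so two legs share one,
and~\eqref{eq:fork} applies.
\end{proof}

\section{Integration by parts}\label{sec:parts}

\subsection{Why does a divergence integrate to zero?}
Let $F$ be an $X$-colored diagram with one additional, uncolored leg $*$.
Write $F^y$ for $F$ with $*$ given the color $y$, and $\partial_xF$ for the
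sum of all ways of gluing $*$ to an $x$-colored leg of $F$. One may think of
$F$ as a vector field and of $\partial_xF$ as its divergence in the
variable $x$.

\begin{lemma}\label{lem:stokes}
For every such $F$ and every $x\in X$ we have $\Nint\partial_xF=0$.
\end{lemma}

\begin{proof}
The integral is zero by definition unless $F$ has $2m+1$ legs of color $x$
and $2m$ legs of each other color. In that case fix a pairing of the legs of
each other color, and glue accordingly. This leaves a diagram $D$ with
$2m+2$ legs, one of which is $*$. To choose a partner for $*$ and then pair
up the remaining $2m$ legs is to choose a pairing of all the legs of $D$. So
the contribution to the integral is $\langle D\rangle$, which vanishes by
Lemma~\ref{lem:P}.
\end{proof}

\subsection{Wick's formula}
Put $N(\Lambda)=\Nint e^{Q_\Lambda}$. In the next lemma $D$ may contain
struts.

\begin{lemma}\label{lem:wick}
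If $\Lambda$ is symmetric and invertible, then for every $X$-colored diagram
$D$,
\[ \Nint De^{Q_\Lambda}=N(\Lambda)\,W_\Lambda(D). \]
\end{lemma}

\begin{proof}
We use induction on the number of legs of $D$. If there are none, the claim
is clear. Otherwise single out a leg and write $D=F^z$. Gluing $*$ to the
$x$-end of a strut $\st xy$ merely gives it the color $y$, so
\[
  \partial_x\bigl(Fe^{Q_\Lambda}\bigr)
  =\Bigl(\partial_xF+\sum_y l_{xy}F^y\Bigr)e^{Q_\Lambda}.
\]
The left side integrates to zero by Lemma~\ref{lem:stokes}. Multiplying by
$l^{zx}$ and summing over $x$ gives
\[
  \Nint F^ze^{Q_\Lambda}=-\sum_x l^{zx}\Nint(\partial_xF)\,e^{Q_\Lambda}.
\]
On the other hand, sorting the pairings in~\eqref{eq:W} by the partner of
the chosen leg gives
\[ W_\Lambda(F^z)=-\sum_x l^{zx}\,W_\Lambda(\partial_xF). \]
Every term of $\partial_xF$ has two legs fewer than $D$, so the induction
hypothesis finishes the proof.
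\end{proof}

\subsection{The determinant}

\begin{lemma}\label{lem:det}
For every symmetric $\Lambda$ we have $N(\Lambda)=\det(-\Lambda)^m$.
\end{lemma}

\begin{proof}
Gluing struts produces only circles, so $N(\Lambda)$ is a scalar polynomial
in the entries of $\Lambda$. Let $A=\Lambda+I$ and $\Lambda_t=-I+tA$. Since
$W_\Lambda(\st xy)=2m\,l^{xy}$, Lemma~\ref{lem:wick} shows that whenever
$\Lambda_t$ is invertible,
\[
  \frac{d}{dt}N(\Lambda_t)=\Nint Q_A\,e^{Q_{\Lambda_t}}
  =m\tr(\Lambda_t^{-1}A)\,N(\Lambda_t).
\]
By Jacobi's formula for the derivative of a determinant,
$\det(-\Lambda_t)^m$ satisfies the same equation. Hence the rational
function $N(\Lambda_t)/\det(-\Lambda_t)^m$ is constant. Its value at $t=0$
is
\[
  N(-I)=\left(\frac{\langle{\frown}^m\rangle}{(-2)^m\,m!}\right)^{|X|}=1,
\]
because~\eqref{eq:strut} gives
$\langle{\frown}^m\rangle=(-2m)(2-2m)\cdots(-2)=(-2)^mm!$. Now put $t=1$.
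\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemmas~\ref{lem:wick} and~\ref{lem:det}, the left side is
$\det(-\Lambda)^m\,W_\Lambda(P)$, and $W_\Lambda(P)=\Gint Pe^{Q_\Lambda}$ by
definition.
\end{proof}

\section{From Proposition~\ref{prop:main} to Theorem~\ref{thm:main}}
\label{sec:end}

Apply Lemma~\ref{lem:j} and Proposition~\ref{prop:main} to
$G=\sigma\Zc(L)$. In $\calA_{\leq m}(\emptyset)$ they give
\[
  \LMO_0^{(m)}(L)=\det(-\Lambda)^m\,\Aa_0(L),
  \qquad\text{and in particular}\qquad
  \LMO_0^{(m)}(U_\pm)=(\mp1)^m\,\Aa_0(U_\pm).
\]
The sign of $\det(-\Lambda)$ is $(-1)^{\sigma_+}$, so
by~\eqref{eq:norm},
\[
  \LMO^{(m)}(M)=\bigl((-1)^{\sigma_+}\det(-\Lambda)\bigr)^m\Aa(M)
  =|H_1(M;\mathbb Z)|^m\,\Aa(M).
\]
Taking degree $m$ parts proves Theorem~\ref{thm:main} in every degree
$m\geq1$. In degree $0$ both sides equal $1$. \qed

\section{A little philosophy}\label{sec:philosophy}

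Bar-Natan and Lawrence~\cite[Section~2.2]{BL} ask what the relations
of~\cite{LMO} mean. Lemma~\ref{lem:stokes} offers one reading of $P_{m+1}$.
Given a diagram $D$ with $2m+2$ legs, call one of them $*$ and color the
rest $x$. For the resulting $F$, and $X=\{x\}$, we have
$\langle D\rangle=\Nint\partial_xF$. Thus $P_{m+1}$ is precisely the
condition for integration by parts to be allowed. It is the infinitesimal
form of the translation invariance found in~\cite{AIII}, and the point of
our proof is that the infinitesimal form is both immediate and sufficient.

The value of the circle is then forced. If a circle were worth $\delta$, the
factor in~\eqref{eq:strut} would be $2k+\delta$, and Lemma~\ref{lem:P} for a
strut times an arbitrary $D'$ would call for $\delta=-2m$. The exponent in
Lemma~\ref{lem:det} is $-\delta/2$, just as for an ordinary Gaussian
integral over $|X|$ copies of $\mathbb R^\delta$.

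Finally, apart from keeping sums finite, the bound on the degree was used
only in Lemma~\ref{lem:P}. If one imposes $P_{m+1}$ as a relation instead of
truncating, then Section~\ref{sec:parts} proves
Proposition~\ref{prop:main} in every degree of the resulting quotient.

\appendix
\section{A check by hand}\label{sec:example}

Take $X=\{x,y\}$ and
$\Lambda=\bigl(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\bigr)$, so that
$Q_\Lambda=\frac a2\,\st xx+b\,\st xy+\frac c2\,\st yy$. Let $m=1$, so that a
circle is $-2$. Two terms of $e^{Q_\Lambda}$ have two legs of each color.
The first closes up into two circles and the second into one:
\[
  N(\Lambda)=\Nint\Bigl(\frac{ac}4\,\st xx\;\st yy
  +\frac{b^2}2\,(\st xy)^2\Bigr)
  =\frac{ac}4(-2)^2+\frac{b^2}2(-2)=ac-b^2 .
\]
This agrees with Lemma~\ref{lem:det}. Next let $w_{uv}$ be the wheel with
two legs, colored $u$ and $v$, and let $\theta$ be the diagram obtained by
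joining these legs. Directly from the definition,
\[
  \Nint w_{xx}\,e^{Q_\Lambda}=\frac c2\Nint w_{xx}\;\st yy=-c\,\theta,
  \qquad
  \Nint w_{xy}\,e^{Q_\Lambda}=b\Nint w_{xy}\;\st xy=b\,\theta .
\]
Proposition~\ref{prop:main} predicts $-(ac-b^2)\,l^{xx}\theta$ and
$-(ac-b^2)\,l^{xy}\theta$. These are the same, since $l^{xx}=c/(ac-b^2)$ and
$l^{xy}=-b/(ac-b^2)$.

\end{document}
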